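\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\pp{\mathbb{P}}
\def\cll{\mathcal{L}}
\def\clo{\mathcal{O}}
\def\clw{\mathcal{W}}
\def\cly{\mathcal{Y}}
\def\p{\partial}
\def\ud{\mathrm{d}}
\def\vol{\mathrm{vol}}
\def\diam{\mathrm{diam}}
\def\cof{\mathrm{cof}}
\def\Rm{\mathrm{Rm}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\eps{\varepsilon}

\begin{document}

\title{Large complex structure limits as wonderful degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the large complex structure limits of Calabi-Yau 3-folds in terms of 3-forms. A polarized degeneration is maximal if and only if it can be represented by a wonderful degeneration, in the sense of Fei, whose leaves collapse at the fastest possible rate and which has a compact leaf. In every dimension, we show that a maximal degeneration has a single SYZ fibration, defined on an open set of full measure in a fixed symplectic manifold. Each of its fibers is special Lagrangian for all sufficiently degenerate members of the family along a ray. We also prove that every wonderful degeneration of a closed manifold has flat leaves.
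\end{abstract}

\section{Introduction}

The SYZ conjecture \cite{syz}, as refined by Gross-Wilson \cite{gw} and Kontsevich-Soibelman \cite{ks}, describes a Calabi-Yau manifold near a large complex structure limit as a special Lagrangian torus fibration over a real Monge-Amp\`ere manifold. Fei \cite{fei} proposed to derive this picture in complex dimension three from Hitchin's theory of 3-forms \cite{hitchin}. One fixes the symplectic manifold and asks that the real parts of the holomorphic volume forms converge, on an open dense set, to an unstable 3-form in a certain orbit $\clo_0^+$. Such a degeneration is called wonderful, and its limit carries a canonical Lagrangian foliation. The examples in \cite{fei} live on $T^6$ and $K3\times T^2$. This leaves two basic questions. Is every large complex structure limit wonderful? Conversely, can such a limit be recognized from its 3-forms?

In this paper, we answer both questions. We show that the leaves of a wonderful degeneration cannot collapse faster than a definite rate, and we call the degeneration \emph{tight} if this rate is attained. Our main result, Theorem \ref{main}, says that \emph{a polarized degeneration of Calabi-Yau 3-folds is maximal if and only if it is represented by a tight wonderful degeneration with a compact leaf}. In that case the foliation can be taken to be a torus fibration of full measure, and the limiting 3-form is given explicitly by a solution of the real Monge-Amp\`ere equation. Moreover, each fiber is exactly special Lagrangian for all small values of the parameter. This last statement holds in every dimension (Theorem \ref{fixed}). It shows that the K\"ahler polarizations of any maximal degeneration converge to a real polarization, as was known for abelian varieties \cite{bmn}. We also prove that every wonderful degeneration of a closed manifold is semi-flat, whether or not its leaves are compact, and that a rigid non-flat Calabi-Yau 3-fold has no wonderful degeneration.

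The existence half of the main theorem builds on the recent solution of the metric SYZ conjecture by Yang Li \cite{li23,li25,li26} and Blum-Liu \cite{bl}, which we quote and do not reprove. Their work fibers most of each member of the family separately. What we add is that these fibrations come from one fibration of one symplectic manifold, and that the 3-forms converge on it. The converse uses the diameter estimate of Li-Tosatti \cite{lt}. We prove nothing about singular fibers, and we only show that the singular locus is closed and of measure zero.

The paper is organized as follows. Section 2 gives a normal form for Calabi-Yau structures near $\clo_0^+$ and defines tightness. Section 3 treats arbitrary wonderful degenerations. In Section 4 we state the main theorem and prove that tightness and a compact leaf force maximality. Section 5 constructs the fixed SYZ fibration and completes the proof. Section 6 contains two examples.

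\section{Three-forms near the orbit $\clo_0^+$}

In this section, we recall some definitions from \cite{fei} and write a wonderful degeneration in local coordinates.\\

Let $(M,\omega)$ be a closed connected symplectic manifold. A \emph{Calabi-Yau structure} on it is a holomorphic volume form $\Omega$ for a complex structure compatible with $\omega$, such that the K\"ahler metric $g$ is Ricci-flat. Families of such structures are always smooth in the parameter $t>0$.

Let $\dim M=6$. A primitive 3-form $\varphi$ has three polynomial covariants: a symmetric bilinear form $q$, a 3-form $F$ and a function $Q$, of degrees 2, 3 and 4 in $\varphi$. For a Calabi-Yau structure $\Omega=\varphi+i\hat\varphi$, define the constant $\kappa=|\varphi|^2$ by $\varphi\wedge\hat\varphi=\kappa\,\omega^3/3!$. Then \cite[Section 2]{fei}
\begin{equation}\label{cov}
q=\frac{\kappa}{2}\,g,\qquad F=\kappa\hat\varphi,\qquad Q=-\kappa^2.
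\end{equation}
We write $\omega=\sum\ud x^j\wedge\ud y^j$ in Darboux coordinates, and $*\ud y^1=\ud y^2\wedge\ud y^3$ and cyclically. The orbit of $\sum\ud x^j\wedge*\ud y^j$ under the symplectic group is denoted by $\clo_0^+$. On this orbit $Q=0$, the form $F$ is nonzero and decomposable with Lagrangian kernel, and $q$ is semi-positive with the same kernel.

\begin{dfn}[\cite{fei}]
A family of Calabi-Yau structures $\{\Omega_t\}_{0<t\leq t_0}$ on $(M,\omega)$ is a \emph{wonderful degeneration} if $\varphi_t=\re\Omega_t$ converges in $C^\infty_{loc}$, on an open dense set $M^\circ$, to a form $\varphi_0$ that lies in $\clo_0^+$ at every point.
\end{dfn}

Since $F(\varphi_0)$ is a limit of closed forms, $\cll=\ker F(\varphi_0)$ is a Lagrangian foliation of $M^\circ$. The form $q_0=q(\varphi_0)$ is a metric on $TM^\circ/\cll$. Its dual under $\omega$ is a metric $g_\cll$ on the leaves. Note that $\kappa_t\to0$ by (\ref{cov}). Near every point of $M^\circ$ there are Darboux coordinates in which $\cll=\{\ud y=0\}$. We call them \emph{adapted}.

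\begin{lemma}\label{normal}
On a compact subset of an adapted chart, for small $t$ we have
\begin{equation}\label{Psi}
-i\kappa_t\Omega_t=a_t\bigwedge_{j=1}^3\Big(\ud y^j+\sum_k(T_t)_{jk}\ud x^k\Big),\qquad T_t=S_t-i\kappa_th_t,
\end{equation}
where $S_t$ and $h_t$ are real symmetric matrices. As $t\to0$, we have smooth convergence $S_t\to0$, $h_t\to h$ and $a_t\to a$, where $h$ is positive definite, $a$ is real and $4a^2\det h=1$. Moreover,
\begin{equation}\label{metric}
g_t=\kappa_th_t(\ud x,\ud x)+\kappa_t^{-1}h_t^{-1}(\ud y+S_t\ud x,\ud y+S_t\ud x),
\end{equation}
and
\[F(\varphi_0)=a\,\ud y^{123},\qquad q_0=\tfrac12h^{-1}(\ud y,\ud y),\qquad g_\cll=2h(\ud x,\ud x).\]
\end{lemma}
\begin{proof}
For a 3-form $\Psi$, let $\mathsf a(\Psi)$ be its coefficient of $\ud y^{123}$, and let $\mathsf A(\Psi)_{jk}$ be its coefficient of $\ud x^k\wedge*\ud y^j$. Write $F_t=F(\varphi_t)$. Since $\ker F_0=\cll$, we have $F_0=a\,\ud y^{123}$ with $a\neq0$. By (\ref{cov}), the decomposable form $-i\kappa_t\Omega_t=F_t-i\kappa_t\varphi_t$ converges smoothly to $F_0$. It therefore has the form (\ref{Psi}), with
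\[a_t=\mathsf a(F_t)-i\kappa_t\mathsf a(\varphi_t),\qquad T_t=\frac{\mathsf A(F_t)-i\kappa_t\mathsf A(\varphi_t)}{\mathsf a(F_t)-i\kappa_t\mathsf a(\varphi_t)}.\]
As $\mathsf A(F_0)=0$, we get $S_t\to0$ and
\[h_t=\frac{\mathsf a(F_t)\mathsf A(\varphi_t)-\mathsf a(\varphi_t)\mathsf A(F_t)}{|a_t|^2}\longrightarrow h:=\frac{\mathsf A(\varphi_0)}{a}.\]
Compatibility with $\omega$ means that $T_t$ is symmetric and $h_t>0$, and the metric is then (\ref{metric}). Computing the norm of (\ref{Psi}) gives $4|a_t|^2\det h_t=1$. Hence $h>0$. The formula for $q_0$ follows from (\ref{cov}) and (\ref{metric}), and $g_\cll$ is its dual.
\end{proof}

Restricting (\ref{metric}) to the leaves, we find
\[\frac{2}{\kappa_t}\,g_t|_\cll=\big(2h_t+2\kappa_t^{-2}S_th_t^{-1}S_t\big)(\ud x,\ud x)\geq(1-o(1))\,g_\cll.\]
This is the lower bound on the size of the leaves mentioned in the introduction.

\begin{dfn}
A wonderful degeneration is \emph{tight} if $2\kappa_t^{-1}g_t|_\cll\to g_\cll$ locally uniformly on $M^\circ$. Equivalently, $S_t/\kappa_t\to0$ locally uniformly in every adapted chart.
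\end{dfn}

\section{Geometry of wonderful degenerations}

In this section, $\{\Omega_t\}$ is a wonderful degeneration on a closed symplectic 6-manifold. It need not come from an algebraic family. We shall use the Chern-Weil formula, by which $\int_M|\Rm(g_t)|^2\,\omega^3$ is a universal multiple of $c_2(M)\cdot[\omega]$. In particular, this integral does not depend on $t$.

Fei showed that compact leaves are flat, and also gave an example of a 3-form in $\clo_0^+$, with $\ud\varphi_0=\ud F(\varphi_0)=0$, whose leaves are curved \cite[Section 5]{fei}. Such a form never occurs as a limit on a closed manifold.

\begin{thm}\label{semiflat}
All leaves of $\cll$ are flat. The matrix $h$ does not depend on $x$, so $q_0$ descends to a metric on the local leaf spaces.
\end{thm}
\begin{proof}
In an adapted chart, put
\[e_k=\frac{\p}{\p x^k}-\sum_j(S_t)_{jk}\frac{\p}{\p y^j},\qquad V_k=\sum_j(h_t)_{jk}\frac{\p}{\p y^j}.\]
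The fields $e_k+i\kappa_tV_k$ span $T^{0,1}M$. Their brackets lie in $T^{0,1}M$ and have no $\p/\p x$ component, so they vanish. Thus
\begin{equation}\label{brackets}
[e_k,e_l]=\kappa_t^2[V_k,V_l],\qquad[e_k,V_l]=[e_l,V_k].
\end{equation}

Fix a point $p$ and take it as the origin. Let $\Phi^k$ be the flow of $e_k$, and define $\gamma_t$ by
\[(x,\gamma_t(x))=\Phi^1_{x^1}\circ\Phi^2_{x^2}\circ\Phi^3_{x^3}(p).\]
Then $\gamma_t\to0$ smoothly. By the first equation in (\ref{brackets}), each $\Phi^k$ preserves each $e_l$ up to $O(\kappa_t^2)$. Therefore $D\gamma_t+S_t(x,\gamma_t)=O(\kappa_t^2)$ in every $C^k$ norm.

Now substitute $y=\gamma_t(x)+\kappa_tY$. Since $\p_yS_t\to0$ smoothly, we have
\[\ud y+S_t\ud x=\kappa_t\big(\ud Y+o(1)\,\ud x\big).\]
By (\ref{metric}), the metrics $\kappa_t^{-1}g_t$ converge smoothly in the coordinates $(x,Y)$ to
\[h(x,0)(\ud x,\ud x)+h(x,0)^{-1}(\ud Y,\ud Y).\]
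The slice $\{Y=0\}$ is the fixed set of the isometry $Y\mapsto-Y$. It is therefore totally geodesic, and its metric is $g_\cll/2$. So if the leaf through $p$ has nonzero curvature at $p$, then $|\Rm(g_t)|(p)\to\infty$. The set of such $p$ is open. By Fatou's lemma and the Chern-Weil formula, it is empty.

The second equation in (\ref{brackets}) gives $\p_{x^k}h_{jl}=\p_{x^l}h_{jk}$ in the limit, so $h$ is a Hessian metric on each leaf. Since $\ud F(\varphi_0)=0$, the function $a$ is constant on the leaves, and hence so is $\det h$. A Hessian metric with constant determinant has scalar curvature $\frac14|\p_xh|^2$ (see \cite[Section 5]{fei}). Thus $\p_xh=0$.
\end{proof}

Next we show that, outside the flat case, the metrics of a wonderful degeneration must really degenerate.

\begin{thm}\label{bounded}
If the metrics $g_{t_i}$ have bounded curvature and diameter for some sequence $t_i\to0$, then every $g_t$ is flat. In particular, a non-flat Calabi-Yau 3-fold with $h^{2,1}=0$ belongs to no wonderful degeneration.
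\end{thm}
\begin{proof}
The metrics are Ricci-flat and have fixed volume. So a subsequence of $(g_{t_i},\omega)$ converges smoothly, modulo diffeomorphisms, to a Ricci-flat K\"ahler structure $(g_\infty,\omega_\infty)$. We work along this subsequence.

Let $I$ be a scalar Weyl invariant, that is, a complete contraction of covariant derivatives of the curvature. Put $I_t=I(g_t)$. Both $I_t$ and $|\ud I_t|_{g_t}$ are bounded. Fix a closed box in an adapted chart. By (\ref{metric}) we have $|e_k|_{g_t}=O(\kappa_t^{1/2})$, so $e_kI_t=O(\kappa_t^{1/2})$.

The coefficients of $\kappa_tg_t$ and $\kappa_tg_t^{-1}$ are bounded in every $C^k$. Hence there is an $N$, independent of $k$, with $\|I_t\|_{C^k}\leq C_k\kappa_t^{-N}$. Interpolating between $C^0$ and $C^{4N}$ gives $\|I_t\|_{C^1}\leq C\kappa_t^{-1/4}$. For two invariants $I$ and $I'$, the symmetry of $S_t$ yields
\[\{I_t,I_t'\}=\sum_k\big(e_kI_t\cdot\p_{y^k}I_t'-\p_{y^k}I_t\cdot e_kI_t'\big)=O(\kappa_t^{1/4}).\]
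The box has fixed volume, so $\{I(g_\infty),I'(g_\infty)\}$ vanishes on a set of positive measure. By analyticity it vanishes everywhere. The differentials of the Weyl invariants of $g_\infty$ therefore span a space of dimension at most 3 at each point.

The regular level sets of the Weyl invariants are locally the orbits of the local Killing fields \cite{co}, and these fields extend to the universal cover \cite{nomizu}. So the isometry group of the cover has an orbit of dimension at least 3. By the Cheeger-Gromoll theorem, the cover is $\rr^k\times Z$ with $Z$ compact, simply connected and Ricci-flat. By Bochner's theorem $Z$ has no Killing fields. Hence $k\geq3$. Then $\dim Z\leq3$, and $g_\infty$ is flat. The Chern-Weil formula shows that every $g_t$ is flat.

If $h^{2,1}=0$, the complex structure is rigid. Since the K\"ahler class is fixed, all the $g_t$ are isometric, and the first statement applies.
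\end{proof}

We now turn to tight degenerations. Here the real Monge-Amp\`ere equation is automatic.

\begin{prop}\label{MA}
Suppose that the degeneration is tight, and that $\cll$ is a torus fibration on some open set. Then in action coordinates $q_0$ is a Hessian metric with locally constant determinant.
\end{prop}
\begin{proof}
Use action-angle coordinates, with $x\in\rr^3/\zz^3$ and $y$ in a ball. In (\ref{Psi}), the coefficient of $\ud x^{123}$ is $a_t\det T_t$, and that of $\ud y^j\wedge*\ud x^k$ is $a_t\,\cof(T_t)_{jk}$. The average of (\ref{Psi}) over $x$ is closed. Hence the average of $a_t\det T_t$ is constant in $y$, and the average of $\sum_ja_t\,\cof(T_t)_{jk}\ud y^j$ is closed for each $k$.

By tightness, $T_t/\kappa_t\to-ih$ locally uniformly. Divide by $\kappa_t^3$ and $\kappa_t^2$ respectively and let $t\to0$. Using Theorem \ref{semiflat}, we find that $a\det h$ is constant and that the forms $a\det h\sum_j(h^{-1})_{jk}\ud y^j$ are closed. So $h^{-1}$ is a Hessian. Since also $4a^2\det h=1$, its determinant is constant.
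\end{proof}

\begin{rmk}
The proof has to use the family and not only its limit. For any positive function $b(y^2)$, the form
\[\varphi_0=b(y^2)\,\ud x^1\wedge*\ud y^1+\ud x^2\wedge*\ud y^2+\ud x^3\wedge*\ud y^3\]
lies in $\clo_0^+$ and satisfies $\ud\varphi_0=\ud F(\varphi_0)=0$. Here $q_0=2\,\mathrm{diag}(1,b,b)$, and the $L^2$-metric on the base is a constant multiple of $\mathrm{diag}(b^{-1},1,1)$. Neither is Hessian in $y$ unless $b$ is constant. So the Hessian property of the base stated in \cite[Section 5]{fei} needs an additional hypothesis, such as tightness.
\end{rmk}

We write $A\asymp B$ if $A/B$ stays between two positive constants as $t\to0$.

\begin{prop}\label{scales}
Suppose that the degeneration is tight and that $\cll$ has a compact leaf $L$. Then $L$ is orientable, and
\[\frac{\left|\int_L\Omega_t\right|^2}{\left|\int_M\Omega_t\wedge\overline{\Omega}_t\right|}\asymp\kappa_t^3,\qquad\diam(M,g_t)^2\asymp\kappa_t^{-1}.\]
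\end{prop}
\begin{proof}
By (\ref{Psi}) and tightness, $\kappa_t^{-2}\Omega_t|_L$ converges uniformly to the form given locally by $-a\det h\,\ud x^{123}$. This form is real and nowhere zero. So $L$ is orientable and $|\int_L\Omega_t|\asymp\kappa_t^2$. Since $|\int_M\Omega_t\wedge\overline\Omega_t|=2\kappa_t\vol(M)$, the first estimate follows.

By Theorem \ref{semiflat}, the holonomy of $L$ acts by isometries of $q_0$. Hence the squared $q_0$-distance to $L$ is a well-defined smooth function near $L$, constant along $\cll$. Composing it with a cut-off function, we get a smooth function $\rho$ with compact support in $M^\circ$, which takes the values 0 and 1 and satisfies $\ud\rho|_\cll=0$. By (\ref{metric}), the Gram matrix of the forms $\ud y^j$ is $\kappa_th_t+\kappa_t^{-1}S_th_t^{-1}S_t$, which is $O(\kappa_t)$ by tightness. Thus $|\ud\rho|_{g_t}\leq C\kappa_t^{1/2}$, and $\diam(M,g_t)\geq C^{-1}\kappa_t^{-1/2}$.

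For the upper bound, fix a coordinate box containing a point $p$, and let $v>0$ be its volume. By (\ref{metric}), the box lies in the ball $B(p,r)$ with $r=C\kappa_t^{-1/2}$. Suppose that $p'$ is at distance $R>r$ from $p$. The Bishop-Gromov inequality gives
\[v\leq\vol\big(B(p',R+r)\setminus B(p',R-r)\big)\leq\left(1-\frac{(R-r)^6}{(R+r)^6}\right)\vol(M)\leq\frac{12r}{R}\vol(M).\]
Therefore $R\leq C'\kappa_t^{-1/2}$.
\end{proof}

\section{Maximal degenerations and the SYZ conjecture}

In this section, we state the main theorem and prove one of its two implications.\\

A \emph{polarized degeneration} is a smooth projective family $X\to D^*$ of connected $n$-folds over the punctured disc, with a relatively ample line bundle $E$ and a nowhere zero relative holomorphic volume form $\Omega^{alg}$, all meromorphic at $t=0$. Let $\omega_t\in c_1(E|_{X_t})$ be the Ricci-flat K\"ahler form. We work along a ray $0<t\leq t_0$, with $t_0$ small. A base change $t\mapsto t^k$ only reparametrizes the ray, so we assume that the family has a semistable model. Its monodromy is then unipotent.

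Let $m\in\{0,\dots,n\}$ be the dimension of the essential skeleton. The degeneration is \emph{maximal}, or a \emph{large complex structure limit}, if $m=n$. We need two known facts.
\begin{enumerate}
\item[(F1)] After multiplying $\Omega^{alg}$ by a power of $t$, we have $\big|\int_{X_t}\Omega_t^{alg}\wedge\overline{\Omega}{}_t^{alg}\big|\asymp|\log t|^m$ \cite{bj}.
\item[(F2)] If $m=0$, then $\diam(X_t,\omega_t)$ is bounded \cite{rz,tosatti}. If $m\geq1$, then $\diam(X_t,\omega_t)^2\asymp|\log t|$ \cite{lt}.
\end{enumerate}

\begin{dfn}
A family of Calabi-Yau structures $\{\Omega_t\}$ on $(M,\omega)$ \emph{represents} $X\to D^*$ if there is a smooth family of symplectomorphisms $f_t:(M,\omega)\to(X_t,\omega_t)$ such that each $\Omega_t$ is a constant multiple of $f_t^*\Omega_t^{alg}$.
\end{dfn}

\begin{thm}\label{main}
For a polarized degeneration of Calabi-Yau 3-folds, the following are equivalent:
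\begin{enumerate}
\item It is maximal.
\item It is represented by a tight wonderful degeneration with a compact leaf.
\end{enumerate}
In this case the representative can be chosen with the following properties.
\begin{enumerate}
\item[(a)] The set $M^\circ$ has full measure and is symplectomorphic to $(T^3\times B,\sum\ud x^j\wedge\ud y^j)$. Here $T^3=\rr^3/\zz^3$, and $B$ is a finite disjoint union of open subsets of $\rr^3$. The leaves of $\cll$ are the tori $T^3\times\{y\}$.
\item[(b)] There is a smooth function $v$ on $B$, with $D^2v>0$ and $\det D^2v$ constant, such that
\[\varphi_0=\sum_{j,k}\cof(D^2v)_{jk}\,\ud x^k\wedge*\ud y^j.\]
\item[(c)] For each compact $K\subset B$ there is $t_K>0$ such that every leaf over $K$ is special Lagrangian for every $\Omega_t$ with $t\leq t_K$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof that 2 implies 1]
By Proposition \ref{scales}, the diameter is unbounded. So (F2) gives $m\geq1$ and $\kappa_t\asymp|\log t|^{-1}$. Let $L$ be the compact leaf. The classes $[f_t(L)]$ form a flat section of the homology bundle along the ray. Consider the period
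\[\Pi(t)=\int_{f_t(L)}\Omega_t^{alg}.\]
The first ratio in Proposition \ref{scales} is unchanged when $\Omega_t$ is multiplied by a constant. Together with (F1), it gives
\[|\Pi(t)|^2\asymp\kappa_t^3\,|\log t|^m\asymp|\log t|^{m-3}.\]
On the other hand, the Gauss-Manin connection is regular singular with unipotent monodromy. So $\Pi$ is a polynomial in $\log t$ with coefficients meromorphic in $t$. As it is not zero, we have $|\Pi(t)|\asymp t^j|\log t|^k$ for some integers $j$ and $k$ with $k\geq0$. Comparing the two estimates, we get $j=0$ and $m-3=2k\geq0$. Hence $m=3$.
\end{proof}

\section{A fixed SYZ fibration}

In this section, $X\to D^*$ is a maximal polarized degeneration of any dimension $n$, and
\[\eps=\frac{2\pi}{|\log t|}.\]
We consider families of objects on an open manifold that are defined on any given compact subset once $t$ is small enough. Such a family is \emph{negligible} if it is $O(\eps^N)$ in $C^k$ on every compact subset, for all $k$ and $N$. We write $\lambda_0=-\sum y^j\ud x^j$ and $\omega_0=\ud\lambda_0=\sum\ud x^j\wedge\ud y^j$.

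\begin{thm}\label{fixed}
There is a smooth family of symplectomorphisms $f_t:(M,\omega)\to(X_t,\omega_t)$ and an open set $M^\circ\subset M$ of full measure, symplectomorphic to $(T^n\times B,\omega_0)$, where $B$ is a finite disjoint union of open subsets of $\rr^n$. For suitably normalized holomorphic volume forms $\Theta_t$ on $X_t$, they have the following properties.
\begin{enumerate}
\item Up to a negligible error,
\begin{equation}\label{sf}
f_t^*\Theta_t=\bigwedge_{j=1}^n\Big(\ud x^j+\frac{i}{\eps}\sum_k(D^2v_t)_{jk}\ud y^k\Big).
\end{equation}
The functions $v_t(y)$ converge in $C^\infty_{loc}(B)$ to a function $v$ with $D^2v>0$ and $\det D^2v$ constant.
\item For each compact $K\subset B$ there is $t_K>0$ such that $\im f_t^*\Theta_t$ vanishes identically on $T^n\times\{y\}$ for all $y\in K$ and all $t\leq t_K$.
\end{enumerate}
In particular, the bundles $f_t^*T^{0,1}X_t$ converge smoothly on $M^\circ$ to the complexified tangent bundle of the fibers.
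\end{thm}

We first state what we use from the solution of the metric SYZ conjecture. The $n$-dimensional faces of the essential skeleton correspond to finitely many points $p_\nu$ in the central fiber of the semistable model. Choose disjoint charts at these points with $t=z_0\cdots z_n$. On each chart choose a holomorphic frame $s_\nu$ of an extension of $E$ to the model. On $X_t$ we use the coordinates
\[\xi^j+i\eta^j=\frac{\log z_j}{|\log t|},\qquad x^j=-\frac{\eta^j}{\eps}\in\rr/\zz,\qquad j=1,\dots,n.\]
Here $\xi$ ranges over compact subsets of the simplex $\Delta=\{\xi^j<0,\ \sum\xi^j>-1\}$. Let $|\cdot|_t$ be Hermitian metrics on $E|_{X_t}$, smooth in $t$, with first Chern form $\omega_t$. Put
\[\psi_t=-\frac{\log|s_\nu|_t}{|\log t|}.\]

\begin{thm}[Boucksom-Jonsson, Li, Blum-Liu]\label{input}~
\begin{enumerate}
\item In each chart, $\Omega^{alg}=b_\nu\,\ud\log z_1\wedge\dots\wedge\ud\log z_n$, where $b_\nu$ is holomorphic and nowhere zero. The number $|b_\nu(p_\nu)|$ does not depend on $\nu$.
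\item There are convex functions $u_\nu$ on $\Delta$, open sets $U_\nu\subset\Delta$ and a constant $c>0$, such that $u_\nu$ is smooth on $U_\nu$, with
\[\det D^2u_\nu=c\ \textrm{ on }U_\nu,\qquad c\sum_\nu|U_\nu|=\frac{(E^n)}{n!}.\]
\item For each compact $K\subset U_\nu$ and each $k$, after adding constants, $\psi_t(\xi,\eta)\to u_\nu(\xi)$ in $C^k(K\times\rr^n)$.
\end{enumerate}
\end{thm}

Part 1 is \cite[Theorem 7.1]{bj}; see also \cite[Section 2.2]{li26}. Parts 2 and 3 are derived in \cite[Section 2.7]{li26}, following \cite{li23}, from the convergence of potentials \cite[Theorem 1.2]{li25} and the weak comparison property. That property holds for every maximal degeneration, by the main theorem of \cite{li26} and \cite[Theorem 1.3]{bl}.\\

We begin by choosing one normalization of the volume form for all the charts.

\begin{lemma}\label{phase}
After exchanging $z_0$ and $z_1$ in some of the charts, the tori $T_\nu=\{\xi=\mathrm{const}\}$, oriented by $\ud x^1\wedge\dots\wedge\ud x^n$, all have the same class in $H_n(X_t,\qq)$. Let $\Theta_t$ be the holomorphic volume form with period 1 on this class. Then in each chart, up to a negligible error,
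\[\Theta_t=\bigwedge_{j=1}^n\Big(\ud x^j+\frac{i}{\eps}\,\ud\xi^j\Big).\]
\end{lemma}
\begin{proof}
Integration over $T_\nu$ is the iterated residue at $p_\nu$. It therefore factors through the top graded piece $\mathrm{Gr}^W_{2n}H^n$ of the limit mixed Hodge structure \cite{steenbrink}. This piece has dimension at most $h^{n,0}=1$, so the classes $[T_\nu]$ are proportional over $\qq$.

Over a compact subset of $\Delta$, all of $|z_0|,\dots,|z_n|$ are at most $t^\delta$ for some $\delta>0$. So $b_\nu-b_\nu(p_\nu)=O(t^\delta)$, and this difference is negligible by the Cauchy estimates. The period of $\Omega^{alg}_t$ on $T_\nu$ is thus $(-2\pi i)^nb_\nu(p_\nu)+O(t^\delta)$. By Part 1 of Theorem \ref{input}, the classes $[T_\nu]$ agree up to sign. Exchanging $z_0$ and $z_1$ reverses the sign. The formula for $\Theta_t$ follows from $\ud\log z_j=-2\pi i(\ud x^j+i\eps^{-1}\ud\xi^j)$.
\end{proof}

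In the unitary frame $s_\nu/|s_\nu|_t$, the Chern connection of $E|_{X_t}$ is $\ud-2\pi i\lambda_t$, where
\begin{equation}\label{lambda}
\lambda_t=-\sum_j\frac{\p\psi_t}{\p\xi^j}\,\ud x^j-\frac1\eps\sum_j\frac{\p\psi_t}{\p\eta^j}\,\ud\xi^j,\qquad\ud\lambda_t=\omega_t.
\end{equation}
We keep track of the primitive $\lambda_t$, and not just of $\omega_t$. This is what will allow us to extend the local constructions to all of $M$.

The function $u_\nu$ is convex on $\Delta$ and has positive Hessian on $U_\nu$. So $\nabla u_\nu$ is a diffeomorphism from $U_\nu$ onto an open set $B_\nu$. Let $B=\coprod B_\nu$, and let $v$ be the Legendre transform of $u_\nu$ on $B_\nu$. Then
\begin{equation}\label{volume}
\det D^2v=\frac1c,\qquad\vol(T^n\times B,\omega_0)=\frac{(E^n)}{n!}=\vol(X_t,\omega_t).
\end{equation}

Let $N$ be a manifold. We call an open set $\clw\subset N\times(0,t_0]$ \emph{exhausting} if for each compact $K\subset N$ it contains $K\times(0,s]$ for some $s>0$.

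\begin{prop}\label{local}
There is a smooth family of open embeddings $\iota_t$ into $X_t$, defined on the slices of an exhausting set $\clw\subset(T^n\times B)\times(0,t_0]$, such that:
\begin{enumerate}
\item $\iota_t^*\lambda_t=\lambda_0+\ud G_t$ for a smooth function $G$ on $\clw$.
\item $\iota_t^*\Theta_t$ equals the right side of (\ref{sf}) up to a negligible error, with $v_t\to v$ smoothly.
\item $\im\iota_t^*\Theta_t$ vanishes on each torus $T^n\times\{y\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We work in one chart, over a neighborhood of a compact subset of $B_\nu$, with $t$ small. The map $\iota_t$ is a composition of three coordinate changes.

\emph{Step 1: Action coordinates.} If a function $f$ has period $\eps$ in $\eta^j$, then $\p_{\eta^j}f$ vanishes somewhere in each period. Iterating this observation gives
\[\sup|\p_{\eta^j}f|\leq\eps^N\sup|\p_{\eta^j}^{N+1}f|.\]
Apply this to all derivatives of $\psi_t$, which are bounded by Theorem \ref{input}. If $u_t(\xi)$ denotes the average of $\psi_t$ over the torus, we conclude that $\psi_t-u_t$ is negligible. This holds both in the variables $(\xi,\eta)$ and in the variables $(\xi,x)$. Moreover $u_t\to u_\nu$ smoothly.

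Let $\xi_t(y)$ be the unique solution of $\nabla u_t(\xi)=y$ near $\nabla v(y)$. Then $\xi_t=\nabla v_t$, where $v_t(y)=y\cdot\xi_t-u_t(\xi_t)$ converges smoothly to $v$. In the coordinates $(x,y)$, formula (\ref{lambda}) becomes
\[\lambda_t=\lambda_0+r_t\]
with $r_t$ negligible. By Lemma \ref{phase}, Property 2 holds in these coordinates. The right side of (\ref{sf}) is $O(\eps^{-n})$ in every $C^k$. So Property 2 survives any further coordinate change that differs negligibly from the identity.

\emph{Step 2: Moser's argument.} For $s\in[0,1]$ put $\lambda^s=\lambda_0+sr_t$. Define the vector field $Z_s$ by $\ud\lambda^s(Z_s,\cdot)=-r_t$, and let $\mu_s$ be its flow. The field $Z_s$ is negligible, and
\[\frac{\ud}{\ud s}\mu_s^*\lambda^s=\ud\big(\mu_s^*(\lambda^s(Z_s))\big).\]
So $\mu_1$ differs negligibly from the identity, and $\mu_1^*\lambda_t-\lambda_0$ is exact, with an explicit primitive. After composing with $\mu_1$, Properties 1 and 2 both hold.

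\emph{Step 3: Special Lagrangian fibers.} We perturb the fibers by the implicit function theorem, as in Zhang \cite{zhang} and Li \cite{li23}, but only through exact deformations. For $b\in B_\nu$ and a function $w$ on $T^n$, consider the Lagrangian graph $y=b+\eps\nabla w(x)$. The form $\Theta_t$ restricts to it as
\[\Big(\det\big(I+i\,D^2v_t(b+\eps\nabla w)\,D^2w\big)+R_t(x,b,\nabla w,D^2w)\Big)\,\ud x^1\wedge\dots\wedge\ud x^n,\]
where $R_t$ is negligible as a function of all its arguments. Let $\mathcal N_t(b,w)$ be the imaginary part of the coefficient. Since $\Theta_t$ has period 1, the function $\mathcal N_t(b,w)$ has mean zero. Thus $\mathcal N_t(b,\cdot)$ maps the unit ball of $C_0^{k+2,\alpha}(T^n)$ to $C_0^{k,\alpha}(T^n)$, where the subscript indicates mean zero.

As $t\to0$, these maps converge, together with all their derivatives in $(b,w)$, to
\[\mathcal N_0(b,w)=\im\det\big(I+i\,D^2v(b)\,D^2w\big).\]
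The linearization of $\mathcal N_0$ at $w=0$ is $\sum(D^2v(b))_{jk}\p_{x^j}\p_{x^k}$. It is invertible on functions of mean zero, uniformly for $b$ in a compact set. Also $\mathcal N_t(b,0)$ is negligible. By the implicit function theorem, $\mathcal N_t(b,w)=0$ has a unique solution $w_t(\cdot,b)$ in a small fixed ball of $C_0^{2,\alpha}$. By elliptic regularity it is smooth in $(x,b,t)$.

Applying the same theorem for each $k$, we see that all derivatives of $w_t$ in $(x,b)$ are bounded as $t\to0$, and that $\sup|w_t|=O(\eps^N)$ for every $N$. By interpolation, $w_t$ is negligible as a function of $(x,b)$.

Now define a map $(x',b)\mapsto(x,y)$ by
\[x'=x+\eps\,\p_bw_t(x,b),\qquad y=b+\eps\,\p_xw_t(x,b).\]
It differs negligibly from the identity, and it sends $T^n\times\{b\}$ to the graph just found. In addition,
\[y\cdot\ud x-b\cdot\ud x'=\eps\,\ud\big(w_t-b\cdot\p_bw_t\big).\]
Composing with this map preserves Properties 1 and 2 and gives Property 3.

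\emph{Step 4: Exhaustion.} The coordinate changes above converge smoothly to the diffeomorphism $(x,y)\mapsto(x,\nabla v(y))$, and the charts are disjoint. So $\iota_t$ is an embedding over any compact subset of $B$ once $t$ is small. Each step is canonical. Hence the maps $\iota_t$ and functions $G_t$ constructed for two compact sets agree over their intersection for small $t$.

Exhaust $B$ by compact sets $K_l$, each in the interior of the next. Choose $t_l\downarrow0$ so that, for $t\leq t_l$, the $l$-th construction is an embedding over $K_l$ and agrees with the earlier ones. We may then take $\clw=\bigcup_l\,(T^n\times\mathrm{int}\,K_l)\times(0,t_l)$.
\end{proof}

The next lemma turns a moving family of embeddings into a fixed one.

\begin{lemma}\label{glue}
Let $t:\cly\to(0,t_0]$ be a proper submersion, and let $\sigma$ be a closed 2-form on $\cly$ which is symplectic on each fiber $Y_t$. Let $(N,\omega_0)$ be a symplectic manifold and $\clw\subset N\times(0,t_0]$ an exhausting set. Let $\iota:\clw\to\cly$ be an open embedding over $(0,t_0]$ such that
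\[\iota^*\sigma=\omega_0+\ud H\wedge\ud t\]
for some function $H$ on $\clw$. Then there is a smooth family of symplectomorphisms $f_t:Y_{t_0}\to Y_t$ and an open symplectic embedding $j:N\to Y_{t_0}$ such that, on each compact subset of $N$, we have $f_t\circ j=\iota_t$ for all small $t$.
\end{lemma}
\begin{proof}
Exhaust $N$ by compact sets $K_l$, each in the interior of the next. Choose $s_l\downarrow0$ with $K_{l+1}\times(0,2s_l]\subset\clw$. Put
\[C=\bigcup_lK_l\times(0,s_l],\qquad C'=\bigcup_lK_{l+1}\times(0,2s_l].\]
Both sets are closed in $N\times(0,t_0]$, and $C$ lies in the interior of $C'$. Choose a smooth function $\chi$ supported in $C'$ and equal to 1 near $C$. For each $s>0$, the set $C'\cap\{t\geq s\}$ is a compact subset of $\clw$. So $(\chi H)\circ\iota^{-1}$ extends by zero to a smooth function $\tilde H$ on $\cly$.

The form $\sigma'=\sigma-\ud\tilde H\wedge\ud t$ is closed and agrees with $\sigma$ on each fiber. Its kernel is a line field transverse to the fibers. Parallel transport along this line field defines symplectomorphisms $f_t:Y_{t_0}\to Y_t$.

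Near $C$ we have $\iota^*\sigma'=\omega_0$, whose kernel is spanned by $\p/\p t$. Hence for $p\in K_l$, the point $j(p)=f_t^{-1}(\iota_t(p))$ does not depend on $t\in(0,s_l]$. The map $j$ agrees with a symplectic embedding on each $K_l$. It is therefore an injective local symplectomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\cly$ be the restriction of $X$ to the ray. Choose a unitary connection on $E|_\cly$ that restricts to the Chern connection on each fiber, and let $\sigma$ be its first Chern form. In each chart $\sigma=\ud\Lambda$, where $\Lambda$ restricts to $\lambda_t$ on $X_t$. By Property 1 of Proposition \ref{local},
\[\iota^*\Lambda=\lambda_0+\ud G+H\,\ud t\]
for a function $H$ on $\clw$. Therefore $\iota^*\sigma=\omega_0+\ud H\wedge\ud t$.

Apply Lemma \ref{glue} with $N=T^n\times B$. Put $M=X_{t_0}$ and $M^\circ=j(N)$. By (\ref{volume}), the open set $M^\circ$ has full measure. The two properties follow from Proposition \ref{local}, since $f_t\circ j=\iota_t$ on each compact set for small $t$. Finally, by (\ref{sf}), the $(1,0)$-forms are spanned by the components of $\ud y-i\eps(D^2v_t)^{-1}\ud x$, up to negligible terms. This proves the last assertion.
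\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $n=3$ and put $\Omega_t=-\eps^2f_t^*\Theta_t$. Expanding (\ref{sf}), we obtain, up to a negligible error,
\[\varphi_t=\sum_{j,k}\cof(D^2v_t)_{jk}\,\ud x^k\wedge*\ud y^j-\eps^2\,\ud x^{123}.\]
So $\varphi_t$ converges smoothly on $M^\circ$ to the form $\varphi_0$ in (b). Under a linear symplectic substitution $y=Py'$, $x=P^{-T}x'$, the coefficient matrix $A=\cof(D^2v)$ becomes $\det P\cdot P^{-1}AP^{-T}$. Since $A>0$, we can make this the identity at any given point. Hence $\varphi_0$ lies in $\clo_0^+$, and its leaves are the tori $T^3\times\{y\}$. The set $M^\circ$ is dense because it has full measure. Thus $\{\Omega_t\}$ is wonderful and satisfies (a), (b) and (c).

It remains to check tightness. In the notation of Lemma \ref{normal}, formula (\ref{sf}) gives $T_t=-i\eps(D^2v_t)^{-1}$ up to a negligible error. Its real part shows that $S_t$ is negligible. Its imaginary part, together with $h_t\to h>0$, shows that $\kappa_t\asymp\eps$. So $S_t/\kappa_t\to0$.
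\end{proof}

\begin{rmk}
For this representative, Lemma \ref{normal} gives
\[F(\varphi_0)=\frac{4}{c^2}\,\ud y^{123},\qquad q_0=\frac2c\,D^2v,\qquad g_\cll=\frac c2\,(D^2v)^{-1}.\]
Thus the metric on the leaf space, which is determined algebraically by $\varphi_0$, is a constant multiple of the Monge-Amp\`ere metric on the regular part of the essential skeleton.
\end{rmk}

\section{Examples}

\begin{ex}
The pencil of quintic 3-folds
\[X_t=\Big\{Z_0Z_1Z_2Z_3Z_4+t\sum_{j=0}^4Z_j^5=0\Big\}\subset\ccc\pp^4\]
is a maximal degeneration. By Theorem \ref{main}, it is represented by a tight wonderful degeneration on the symplectic quintic. So wonderful degenerations exist on simply connected manifolds with holonomy $\mathrm{SU}(3)$.
\end{ex}

\begin{ex}
Tightness cannot be dropped from Theorem \ref{main}, and the flat case in Theorem \ref{bounded} does occur. Consider the constant family whose fiber is $T^6=\rr^6/\zz^6$, with volume form $\bigwedge_j(\ud x^j+i\,\ud y^j)$. It has $m=0$. On $N=T^3\times(0,1)^3$ define
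\[\iota_t(x,y)=(x+y/t,\ y).\]
Lemma \ref{glue} applies with $\sigma=\omega$ and $H=|y|^2/2t^2$, and the set $j(N)$ has full measure. The pullback of the volume form by $\iota_t$ is a constant multiple of
\[\Omega_t=\frac{i}{\beta}\bigwedge_{j=1}^3\big(\ud y^j+(\alpha-i\beta)\ud x^j\big),\qquad\alpha=\frac{t}{1+t^2},\quad\beta=\frac{t^2}{1+t^2}.\]
Its real part is
\[\varphi_t=\sum_j\ud x^j\wedge*\ud y^j+2\alpha\sum_j\ud y^j\wedge*\ud x^j+(3\alpha^2-\beta^2)\,\ud x^{123},\]
which converges to $\sum\ud x^j\wedge*\ud y^j$. So this constant family is represented by a wonderful degeneration all of whose leaves are tori. It is not tight, because $\alpha/\beta\to\infty$.
\end{ex}

\end{document}
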